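\documentclass[11pt, letterpaper, leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{question}{Question}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\LOG}{Log}
\DeclareMathOperator{\dist}{dist}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}
\title{On sharp estimates of harmonic measure by hyperbolic distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the level sets $F_\alpha=\{|\psi|=\alpha\}$ of an unbounded conformal map $\psi$ on $\D$. Poggi-Corradini asked whether $\omega_\D(0,F_\alpha)\le Ke^{-d_\D(0,F_\alpha)}$ for all $\alpha$. Karafyllia showed that this can fail and gave sufficient conditions for it to hold. We prove that, whenever $F_\alpha$ is not a closed curve,
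\[\frac{2}{\pi^2}\int_{F_\alpha}e^{-d_\D(0,z)}\,ds\le\omega_\D(0,F_\alpha)\le\frac12\int_{F_\alpha}e^{-d_\D(0,z)}\,ds,\]
where $ds$ is hyperbolic arc length. Both constants are best possible. This gives a necessary and sufficient condition for Poggi-Corradini's inequality and strengthens the sharp Hayman--Wu theorem. We also show that the inequality becomes true for every $\psi$, with a sharp constant, if the level on its left side is dilated. Finally, we find exactly which increasing functions of $d_\D(0,F_\alpha)$ can replace $K$ outside a set of finite logarithmic measure.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

We determine when an inequality proposed by P. Poggi-Corradini \cite[p. 36]{Co} is true, and what takes its place when it is false. If $E$ is a relatively closed subset of a domain $\Omega$, the harmonic measure $\omega_\Omega(z,E)$ is the probability that Brownian motion started at $z$ hits $E$ before it leaves $\Omega$. On the unit disk $\D$ we use the hyperbolic length element
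\[ds=\frac{2|dz|}{1-|z|^2}.\]
We write $d_\D$ for the corresponding distance and $\ell$ for Euclidean length.

Throughout, $\psi$ maps $\D$ conformally onto an unbounded domain $D\subset\C$, and for $\alpha>0$ we put
\[F_\alpha=\{z\in\D:|\psi(z)|=\alpha\},\qquad \omega(\alpha)=\omega_\D(0,F_\alpha),\qquad d(\alpha)=d_\D(0,F_\alpha).\]
Levels with $F_\alpha=\emptyset$ are disregarded. Both quantities describe the growth of $\psi$. Membership of $\psi$ in the Hardy space $H^p(\D)$ is equivalent to $\int^\infty\alpha^{p-1}\omega(\alpha)\,d\alpha<\infty$ by \cite[p. 33]{Co}, and to $\int^\infty\alpha^{p-1}e^{-d(\alpha)}\,d\alpha<\infty$ by \cite{Ka2}. From the Beurling--Nevanlinna projection theorem one gets
\begin{equation}\label{BN}
\omega(\alpha)\ge\frac2\pi e^{-d(\alpha)}
\end{equation}
(see \cite[Section 1]{Ka1}), and Poggi-Corradini asked about the reverse estimate.

\begin{question}\label{quest}
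Is there a constant $K=K(\psi)$ for which
\begin{equation}\label{PC}
\omega(\alpha)\le Ke^{-d(\alpha)}\qquad\text{for all }\alpha>0\,?
\end{equation}
\end{question}

C. Karafyllia \cite{Ka1} constructed two counterexamples and proved the following positive result. Here $F_\alpha^j$ are the components of $F_\alpha$, and $\Gamma_\alpha^j$ is the geodesic with the same endpoints as $F_\alpha^j$.

\begin{theoremA}[{\cite[Theorem 1.1]{Ka1}}]
If each $F_\alpha$ has at most $c_1$ components and each $F_\alpha^j$ lies within hyperbolic distance $c_2$ of $\Gamma_\alpha^j$, then \eqref{PC} holds.
\end{theoremA}

Our main theorem needs neither hypothesis. It says that $\omega(\alpha)$ is always comparable to the integral of $e^{-d_\D(0,z)}$ over $F_\alpha$, whereas \eqref{PC} compares it to the maximum. Set $\alpha_0=\min\{|w|:w\notin D\}$. For $\alpha<\alpha_0$ the set $F_\alpha$ is a closed curve, and for $\alpha\ge\alpha_0$ the circle $|w|=\alpha$ meets $\C\setminus D$.

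\begin{theorem}\label{main}
For every $\psi$ and every level $\alpha\ge\alpha_0$,
\begin{gather}
\frac{2}{\pi^2}\int_{F_\alpha}e^{-d_\D(0,z)}\,ds\le\omega(\alpha)\le\frac12\int_{F_\alpha}e^{-d_\D(0,z)}\,ds,\label{m1}\\
\frac1{\pi^2}\,\ell(F_\alpha)\le\omega(\alpha)\le\frac12\,\ell(F_\alpha),\label{m2}\\
\frac1{\pi^2}\int_{F_\alpha}\log\frac1{|z|}\,ds\le\omega(\alpha)\le\frac2{\pi^2}\int_{F_\alpha}\log\frac1{|z|}\,ds.\label{m3}
\end{gather}
All six constants are best possible.
\end{theorem}

This identifies the maps for which Question \ref{quest} has a positive answer.

\begin{theorem}\label{iff}
The following are equivalent.
\begin{enumerate}
\item Inequality \eqref{PC} holds for some $K$.
\item $\displaystyle\sup_{\alpha\ge\alpha_0}\int_{F_\alpha}e^{d(\alpha)-d_\D(0,z)}\,ds<\infty$.
\item There is a constant $C$ such that $\ell(F_\alpha)\le C\max_{z\in F_\alpha}(1-|z|)$ for all $\alpha\ge\alpha_0$.
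\end{enumerate}
\end{theorem}

The proof of Theorem A in \cite{Ka1} gives a constant $K$ of order $c_1e^{3c_2}$. The correct order is $c_1e^{c_2}$.

\begin{theorem}\label{comp}
Let $\alpha\ge\alpha_0$, and suppose that each $F_\alpha^j$ lies within hyperbolic distance $\tau_j$ of $\Gamma_\alpha^j$. Then
\[\omega(\alpha)\le\frac4\pi\sum_j\sqrt{3e^{2\tau_j}-2}\;e^{-d_\D(0,F_\alpha^j)}.\]
In particular, for these levels Theorem A holds with $K=\frac4\pi c_1\sqrt{3e^{2c_2}-2}$.
\end{theorem}

At a given level, neither the factor $4c_1/\pi$ nor the order $e^{c_2}$ can be improved (Remark \ref{sharp}).

The next two theorems give the forms of \eqref{PC} that hold for all $\psi$.

\begin{theorem}\label{dil}
For every $\psi$, every $\alpha>|\psi(0)|$ and every $\sigma>1$,
\[\omega(\sigma\alpha)\le\frac{\sigma+1}{\sigma-1}\,e^{-d(\alpha)}.\]
The constant is best possible for each $\sigma$.
\end{theorem}

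For a positive nondecreasing function $\varphi$ on $[0,\infty)$, let
\[E_\varphi=\left\{\alpha>\max(1,|\psi(0)|):\ \omega(\alpha)>\varphi(d(\alpha))\,e^{-d(\alpha)}\right\}.\]
The logarithmic measure of a set $E\subset(1,\infty)$ is $\int_Ed\alpha/\alpha$.

\begin{theorem}\label{exc}
The set $E_\varphi$ has finite logarithmic measure for every $\psi$ if and only if
\[\int_0^\infty\frac{dx}{\varphi(x)}<\infty.\]
\end{theorem}

For instance, if $\varepsilon>0$, then $\omega\le d(\log d)^{1+\varepsilon}e^{-d}$ outside a set of finite logarithmic measure, and this is false for $\varepsilon=0$.

Let ${\tt h}(\psi)=\sup\{p:\psi\in H^p(\D)\}$ be the Hardy number. For $\psi(0)=0$, Karafyllia \cite{Ka3} proved that
\begin{equation}\label{hardy}
{\tt h}(\psi)=\liminf_{\alpha\to\infty}\frac{d(\alpha)}{\log\alpha}.
\end{equation}
She also showed that if $d(\alpha)/\log\alpha$ has a limit, then so does $\log(1/\omega(\alpha))/\log\alpha$. She obtained the converse under an extra condition and asked whether that condition is automatic. Part (1) below shows that the converse always holds.

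\begin{corollary}\label{cor}
Let $\psi(0)=0$.
\begin{enumerate}
\item As $\alpha\to\infty$, the ratios $\log(1/\omega(\alpha))/\log\alpha$ and $d(\alpha)/\log\alpha$ have the same upper limit and the same lower limit.
\item For $K>0$, the set where $\omega(\alpha)>Ke^{-d(\alpha)}$ has lower logarithmic density at most $6{\tt h}(\psi)/K$. In particular, $\liminf_{\alpha\to\infty}\omega(\alpha)e^{d(\alpha)}\le6{\tt h}(\psi)$.
\end{enumerate}
\end{corollary}

Section \ref{s2} collects known facts, and Section \ref{s3} contains the four lemmas behind our estimates. The example of Section \ref{s4} shows that Theorem \ref{exc} needs an exceptional set. The example of Section \ref{s5} shows that its integral condition is necessary. The proofs are completed in Sections \ref{s6} and \ref{s7}.

\begin{remark}
Hayman and Wu \cite{HW} proved that the preimage of a line or circle under a conformal map of $\D$ has length bounded by an absolute constant. {\O}yma \cite{Oy1,Oy2} showed that the best constant lies between $\pi^2$ and $4\pi$, and Ivanisvili \cite{Iv} recently proved that it equals $\pi^2$. The lower bound in \eqref{m3} strengthens this result in two ways: $\pi^2$ becomes $\pi^2\omega(\alpha)$, and $|dz|$ becomes the larger element $\log(1/|z|)\,ds$.

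We use {\O}yma's idea of intersecting the domain with its reflection. We also use the fact, central in \cite{Iv}, that of two conjugate boundary points of this intersection at least one lies on the original boundary. What we add is a pointwise lower bound for the Riesz measure of $\omega_\D(\cdot,F_\alpha)$, namely \eqref{point}. No result of \cite{Iv} is needed.
\end{remark}

\begin{remark}
The hypotheses of Theorem A are not necessary. If $\{\RE w>1\}\subset D\subset\{\RE w>0\}$, then domain monotonicity gives $\omega(\alpha)=O(1/\alpha)$ and $d(\alpha)\le\log\alpha+O(1)$ as $\alpha\to\infty$. Now take for $D$ the right half-plane without the rays $\{1/n+iy:y\ge1\}$, $n\ge1$. Near $0$ this domain is a half-disk, so $\omega(\alpha)e^{d(\alpha)}$ is also bounded as $\alpha\to0$, and \eqref{PC} holds. Yet $F_\alpha$ has infinitely many components for every $\alpha>1$.
\end{remark}

\section{Preliminary results and notations}\label{s2}

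\subsection{Hyperbolic metric and Green function}

Let $\Omega\ne\C$ be simply connected. Its hyperbolic density $\lambda_\Omega$, distance $d_\Omega$ and Green function $g_\Omega$ are transferred from $\D$ by a Riemann map, with $g_\D(0,z)=\log(1/|z|)$. Thus
\begin{equation}\label{green}
g_\Omega=\log\coth\frac{d_\Omega}2=2\sum_{n=0}^\infty\frac{e^{-(2n+1)d_\Omega}}{2n+1}.
\end{equation}
The density decreases when the domain grows, and in the strip $\{|\IM z|<1\}$ it equals $\pi/2$ on $\R$. Koebe's estimate $\lambda_\Omega(z)\ge1/(2\dist(z,\partial\Omega))$ gives
\begin{equation}\label{qh}
d_\Omega(z,w)\ge\frac12\log\frac{\dist(z,\partial\Omega)}{\dist(w,\partial\Omega)}.
\end{equation}
See \cite{BM} for these facts.

\subsection{Harmonic measure and superharmonic functions}

In $\omega_\Omega(z,E)$ the limit points of $E$ on $\partial\Omega$ are not counted as part of $E$, as in \cite{Ka3}. For a level set with finitely many components this makes no difference.

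Harmonic measure is conformally invariant and countably subadditive in $E$. It obeys the minimum principle: if $v\ge0$ is superharmonic in $\Omega$ and $v\ge1$ on $E$, then $\omega_\Omega(\cdot,E)\le v$. By the Riesz decomposition theorem (see \cite[Section 4.5]{Ra}), every superharmonic $v\ge0$ satisfies
\begin{equation}\label{riesz}
v(z)\ge\frac1{2\pi}\int_\Omega g_\Omega(z,\zeta)\,d\nu(\zeta),\qquad\nu=-\Delta v.
\end{equation}
For a geodesic $\Gamma$ of $\D$ we have (see \cite[Lemma 5.1]{Ka1})
\begin{equation}\label{geo}
\omega_\D(0,\Gamma)=\frac4\pi\arctan e^{-d_\D(0,\Gamma)}\le\frac4\pi e^{-d_\D(0,\Gamma)}.
\end{equation}

\subsection{{\O}yma's example}

The following result is used only to show sharpness.

\begin{theorem}[\cite{Oy2}]\label{oyma}
For every $\varepsilon>0$ there are a conformal map $f:\D\to\C$ and a line $L$ with $\ell(f^{-1}(L))>\pi^2-\varepsilon$.
\end{theorem}

\section{Auxiliary lemmas}\label{s3}

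\begin{lemma}\label{lower}
Let $\Omega\subsetneq\C$ be a simply connected domain and let $L=\Omega\cap\R$. Then, for every $z\in\Omega$,
\[\int_Lg_\Omega(z,x)\lambda_\Omega(x)\,dx\le\pi^2\,\omega_\Omega(z,L).\]
\end{lemma}

\begin{proof}
The function $u=\omega_\Omega(\cdot,L)$ is continuous in $\Omega$, harmonic off $L$ and equal to $1$ on $L$. By Schwarz reflection, the restriction of $1-u$ to either side of $L$ extends harmonically across $L$. So the limits
\[p_\pm(x)=\lim_{y\to0^+}\frac{1-u(x\pm iy)}{y},\qquad x\in L,\]
exist and are continuous and nonnegative. Green's formula shows that $-\Delta u$ is the measure $(p_++p_-)\,dx$ on $L$. In particular $u$ is superharmonic, and by \eqref{riesz} it is enough to prove that
\begin{equation}\label{point}
p_+(x)+p_-(x)\ge\frac2\pi\lambda_\Omega(x),\qquad x\in L.
\end{equation}

Fix $x\in L$. Let $\Omega^*$ be the reflection of $\Omega$ in $\R$, and let $U$ be the component of $\Omega\cap\Omega^*$ containing $x$. Then $U$ is simply connected and symmetric about $\R$. Let $\phi$ map $U$ conformally onto $\{|\IM\zeta|<1\}$ with $\phi(x)=0$ and $\phi'(x)>0$. Since $U\subset\Omega$,
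\begin{equation}\label{der}
\phi'(x)=\frac2\pi\lambda_U(x)\ge\frac2\pi\lambda_\Omega(x).
\end{equation}
By uniqueness $\phi(\bar z)=\overline{\phi(z)}$. Hence $\phi$ maps $U\cap\R$ onto $\R$ and $U^+=U\cap\{\IM z>0\}$ onto the upper half of the strip.

Let $B$ be a Brownian motion started at $z\in U^+$ and let $T$ be its exit time from $U$. By conformal invariance, $\IM\phi(z)$ is the probability that $B$ does not meet $\R$ during $[0,T)$. On this event both $B$ and $\overline B$ stay in $\Omega\setminus L$ during $[0,T)$. Moreover $B_T\in\partial U$, so $B_T\notin\Omega$ or $\overline{B_T}\notin\Omega$. Thus at least one of $B$ and $\overline B$ leaves $\Omega$ without hitting $L$. As $\overline B$ is a Brownian motion started at $\bar z$, we obtain
\[\IM\phi(z)\le(1-u(z))+(1-u(\bar z)).\]
Put $z=x+iy$, divide by $y$ and let $y\to0^+$. This gives $\phi'(x)\le p_+(x)+p_-(x)$, and \eqref{point} follows from \eqref{der}.
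\end{proof}

For the upper bounds we test against a potential, in the spirit of Hall's lemma (see \cite{GM}).

\begin{lemma}\label{upper}
Let $F\subset\D$ be a relatively closed union of countably many disjoint smooth open arcs, both ends of each of which tend to $\partial\D$. Let $k$ be positive, decreasing and integrable on $(0,\infty)$, and suppose that $k(d_\D(\cdot,0))$ is superharmonic in $\D$. Then
\[2\,\omega_\D(0,F)\int_0^\infty k(t)\,dt\le\int_Fk(d_\D(0,\zeta))\,ds(\zeta).\]
\end{lemma}

\begin{proof}
Let $W(z)=\int_Fk(d_\D(z,\zeta))\,ds(\zeta)$. We may assume $W(0)<\infty$. Then $W$ is superharmonic, being an integral of nonnegative superharmonic functions.

Let $z\in F$. The arc through $z$ has infinite hyperbolic length in both directions, so it has a unit speed parametrization $\gamma:\R\to F$ with $\gamma(0)=z$. Since $d_\D(z,\gamma(t))\le|t|$,
\[W(z)\ge\int_\R k(|t|)\,dt.\]
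The lemma now follows from the minimum principle.
\end{proof}

\begin{lemma}\label{near}
Let $F$ be a crosscut of $\D$ lying within hyperbolic distance $c$ of the geodesic $\Gamma$ with the same endpoints. Then
\[\omega_\D(0,F)\le\frac4\pi\sqrt{3e^{2c}-2}\;e^{-d_\D(0,F)}.\]
\end{lemma}

\begin{proof}
Put $\delta=d_\D(0,F)$, $a=d_\D(0,\Gamma)$ and $X=e^{2c}-1=2e^c\sinh c$. We may assume $e^{2\delta}>1+3X$, since otherwise the right side exceeds $1$.

We use Fermi coordinates $(x,y)$, where $y$ is the signed distance from $\Gamma$ and $x$ is the position of the nearest point of $\Gamma$. We normalize them so that the origin is $(0,a)$. Then
\[\cosh d_\D(0,(x,y))=\cosh a\cosh y\cosh x-\sinh a\sinh y.\]
The crosscut $F$ meets the geodesic $x=0$ at a point with $|y|\le c$, so $\delta\le a+c$. Using also $e^\delta\le2\cosh\delta$, we get
\begin{gather*}
\cosh\delta-e^{-a}\sinh c\ge(1-Xe^{-2\delta})\cosh\delta\ge\frac{1+2X}{1+3X}\cosh\delta,\\
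e^{2(\delta-a)}(\cosh\delta+e^a\sinh c)\le e^{2c}\cosh\delta+e^{c+\delta}\sinh c\le(1+2X)\cosh\delta.
\end{gather*}
Define $b\ge0$ by
\[e^{2b}=\frac{\cosh\delta+e^a\sinh c}{\cosh\delta-e^{-a}\sinh c},\qquad\text{that is,}\qquad\tanh b=\frac{\cosh a\sinh c}{\cosh\delta+\sinh a\sinh c}.\]
The two estimates give $e^{2(\delta-a+b)}\le1+3X$. In particular $b<a$.

A point $(x,y)\in F$ is at distance at least $\delta$ from the origin and has $y\le c$. So, if $y>0$,
\[\frac{\tanh y}{\cosh x}\le\frac{\cosh a\sinh y}{\cosh\delta+\sinh a\sinh y}\le\tanh b.\]
Therefore $F$ lies in the hyperbolic half-plane $\tanh y\le\tanh b\cosh x$. Its boundary is the geodesic $\Gamma'$ perpendicular to $x=0$ at $(0,b)$, and the origin lies outside it at distance $a-b$. By \eqref{geo},
\[\omega_\D(0,F)\le\omega_\D(0,\Gamma')\le\frac4\pi e^{b-a}\le\frac4\pi\sqrt{1+3X}\,e^{-\delta}.\qedhere\]
\end{proof}

The last lemma is a variant of the known Jensen-type relation between harmonic measure and circular means of the Green function (see \cite[Section 3]{Ka4}). These means were bounded in terms of $d(\alpha)$ in \cite{Ka2}.

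\begin{lemma}\label{jensen}
If $|\psi(0)|<\alpha<\beta$, then
\[\omega(\beta)\log\frac\beta\alpha\le\log\coth\frac{d(\alpha)}2.\]
\end{lemma}

\begin{proof}
Set $g_D(w,\zeta)=0$ for $\zeta\notin D$. For $w\in D$ let
\[v(w)=\log^+\frac{|w|}\alpha+\frac1{2\pi}\int_0^{2\pi}g_D(w,\alpha e^{i\theta})\,d\theta
=\frac1{2\pi}\int_0^{2\pi}\Big(\log\frac{|w-\alpha e^{i\theta}|}{\alpha}+g_D(w,\alpha e^{i\theta})\Big)d\theta.\]
The last integrand is harmonic in $w\in D$ and locally bounded, uniformly in $\theta$. So $v$ is harmonic in $D$. Also $v\ge0$, and $v\ge\log(\beta/\alpha)$ on $\psi(F_\beta)$. The minimum principle gives $\omega(\beta)\log(\beta/\alpha)\le v(\psi(0))$, and $v(\psi(0))\le\log\coth(d(\alpha)/2)$ by \eqref{green}.
\end{proof}

\section{The first example}\label{s4}

If no levels may be omitted, then $\omega(\alpha)$ can tend to zero arbitrarily slowly in terms of $d(\alpha)$.

\begin{theorem}\label{ex1}
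If $\varphi(x)e^{-x}\to0$ as $x\to\infty$, then there is a map $\psi$ onto a starlike domain for which $E_\varphi$ contains every integer $n\ge2$.
\end{theorem}

\begin{proof}
For positive integers $N_1,N_2,\dots$ let
\[D=\C\setminus\bigcup_{n\ge1}\{w:|w|\ge n,\ w^{N_n}>0\},\qquad\psi(0)=0.\]
Brownian motion almost surely avoids finite sets, so $\omega(n)$ is a positive number that depends only on $N_1,\dots,N_{n-1}$. Every point of modulus $n$ is within $\pi n/N_n$ of $\partial D$, and $\dist(0,\partial D)=1$. Hence \eqref{qh} gives
\[d(n)\ge\frac12\log\frac{N_n}{\pi n}.\]
Choose $N_n$ inductively so large that $\varphi(x)e^{-x}<\omega(n)$ for all $x\ge\frac12\log(N_n/(\pi n))$.
\end{proof}

\section{The second example}\label{s5}

As in the first example of \cite{Ka1}, the idea is to double the number of channels of $D$ repeatedly. Here the doubling must occur at prescribed times, so we construct the map itself. It comes from the potential of a Cantor set generated by quadratic polynomials, of the kind studied in \cite{Go}.

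\begin{theorem}\label{ex2}
If $\int_0^\infty dx/\varphi(x)=\infty$, then there is a map $\psi$ for which $(1,\infty)\setminus E_\varphi$ has finite logarithmic measure.
\end{theorem}

\begin{proof}
\textbf{Step 1:} Let $\Lambda_n\ge4^{n+1}$, $n\ge1$, be numbers to be chosen in Step 4. Put $Q_0(z)=z$, $T_0=0$ and
\[Q_n=\Lambda_n(Q_{n-1}^2-1),\qquad T_n=\sum_{k=1}^n2^{-k}\log\Lambda_k,\qquad\rho_n=\prod_{k=1}^n\frac1{2\Lambda_k}.\]
The polynomial $Q_n$ has degree $2^n$ and leading coefficient $\exp(2^nT_n)$.

The two maps $q\mapsto\pm\sqrt{1+q/\Lambda_k}$ send $\{|q|\le\Lambda_k/2\}$ univalently onto disjoint subsets of $\{|q|<2\}$. Composing them, we get all $2^n$ branches $h$ of $Q_n^{-1}$ on $\{|q|\le\Lambda_n/2\}$. These branches are real on the real axis and have disjoint images in $\{|z|<2\}$. By the chain rule,
\[|h'(q)|=\rho_n\prod_{k=1}^n\Big|1+\frac{q_k}{\Lambda_k}\Big|^{-1/2},\]
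where $q_n=q$ and $|q_k|<2$ for $k<n$. Since $\sum_k2/\Lambda_k\le1/6$, it follows that
\begin{equation}\label{dist}
\rho_n/2\le|h'(q)|\le2\rho_n,\qquad|q|\le\Lambda_n/2.
\end{equation}

\textbf{Step 2:} The normalized counting measures of the zeros of $Q_n$ converge weakly, along a subsequence, to a probability measure $\mu$ on $[-2,2]$. On the upper half-plane $\HH$ define
\[f(z)=-\int\LOG(z-x)\,d\mu(x).\]
Since $\IM f'>0$ and $\HH$ is convex, $f$ is univalent. Since $-\pi<\IM f<0$, so is $e^f$. Let $\psi$ be $e^f$ composed with a M\"obius map of $\D$ onto $\HH$ that sends $0$ to $i$. Then $|\psi(0)|\le1$.

Along the same subsequence, $u=\RE f$ is the limit of $u_n=T_n-2^{-n}\log|Q_n|$. We have
\[u_{k+1}-u_k=-2^{-k-1}\log|1-Q_k^{-2}|.\]
If $|Q_n(z)|\ge2$, then $|Q_k(z)|\ge2$ for all $k\ge n$. Summing over $k\ge n$, we obtain
\begin{equation}\label{approx}
|u-u_n|\le2^{-n}\log\tfrac43\qquad\text{on }\HH\cap\{|Q_n|\ge2\}.
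\end{equation}

\textbf{Step 3:} Suppose that $t=\log\alpha$ lies in
\[J_n=[T_{n-1}+2^{-n}\log4,\ T_n-2^{-n}\log4].\]
Then $t=T_n-2^{-n}\log R$ with $4\le R\le\Lambda_n/4$, and $u_n-t=2^{-n}\log(R/|Q_n|)$. By \eqref{approx}, we have $u<t$ where $|Q_n|\ge2R$, and $u>t$ where $|Q_n|=R/2$.

The set $F=\{z\in\HH:u(z)=t\}$, which corresponds to $F_\alpha$, therefore lies in $\{|Q_n|\le2R\}$. On the latter set $\IM z\le4R\rho_n\le1/2$, by \eqref{dist}. Since $d_\HH(i,z)\ge\log(1/\IM z)$,
\begin{equation}\label{dlow}
e^{-d(\alpha)}\le4R\rho_n.
\end{equation}
We also see that $|Q_n(i)|>2R$. So every path in $\HH$ from $i$ to $\{|Q_n|<R/2\}$ meets $F$.

By \eqref{dist}, the set $\{x\in\R:|Q_n(x)|<R/2\}$ has length at least $2^{n-1}R\rho_n$. It lies in $[-2,2]$, where the Poisson kernel of $\HH$ at $i$ is at least $1/(5\pi)$. A Brownian path from $i$ that leaves $\HH$ through this set has met $F$. Thus $\omega(\alpha)\ge2^nR\rho_n/(10\pi)$, and \eqref{dlow} gives
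\begin{equation}\label{ratio}
\omega(\alpha)e^{d(\alpha)}\ge\frac{2^n}{40\pi}>2^{n-7}.
\end{equation}
By \eqref{dist} and Koebe's one-quarter theorem, the point $z=h(0)+i\rho_n/8$ lies in $h(\{|q|<2\})$. Hence $|Q_n(z)|<R/2$, the geodesic from $i$ to $z$ meets $F$, and
\begin{equation}\label{dup}
d(\alpha)\le d_\HH(i,z)\le2+\log\frac8{\rho_n}\le5+\sum_{k=1}^n\log(2\Lambda_k).
\end{equation}

\textbf{Step 4:} Let $y_0=0$, and for $n\ge1$ let $y_n$ be the length of $\{x\in[0,2^n]:\varphi(x)\le2^{n-7}\}$. The sequence $y_n$ is nondecreasing, and $\varphi(x)\le2^{n-7}$ for $x<y_n$.

We claim that $\sum2^{-n}y_n=\infty$. This is clear if $y_n=2^n$ infinitely often. Otherwise there is $m$ such that, for $n\ge m$, $y_n$ is the length of $\{x\ge0:\varphi(x)\le2^{n-7}\}$. Then
\[\sum_{n\ge m}2^{-n}y_n\ge\int_0^\infty\frac{dx}{\max(2^m,2^7\varphi(x))}=\infty.\]

Now choose
\[\Lambda_n=4^{n+1}\exp\big((y_n-y_{n-1})/2\big).\]
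Since $\sum2^{-n}(y_n-y_{n-1})=\frac12\sum2^{-n}y_n$, we have $T_n\to\infty$. By Step 3, $\psi$ is unbounded. For $\log\alpha\in J_n$, estimate \eqref{dup} gives $d(\alpha)<9n^2+y_n/2$.

If $y_n\ge18n^2$, then $d(\alpha)<y_n$ and so $\varphi(d(\alpha))\le2^{n-7}$. By \eqref{ratio}, $\alpha\in E_\varphi$ whenever $\log\alpha\in J_n$, and the rest of $[T_{n-1},T_n]$ has length $2^{1-n}\log4$. If $y_n<18n^2$, then the whole interval $[T_{n-1},T_n]$ has length $2^{-n}\log\Lambda_n=O(n^22^{-n})$. These lengths are summable, which proves the theorem.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{iff} and \ref{comp}}\label{s6}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the kernels
\[k_1(t)=e^{-t},\qquad k_2(t)=\frac1{1+\cosh t},\qquad k_3(t)=\log\coth\frac t2,\]
and put $I_j=\int_{F_\alpha}k_j(d_\D(0,z))\,ds$. At $t=d_\D(0,z)$ we have $k_2=(1-|z|^2)/2$ and $k_3=\log(1/|z|)$. So $I_1$, $I_2=\ell(F_\alpha)$ and $I_3$ are the quantities in \eqref{m1}, \eqref{m2} and \eqref{m3}.

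Since $\alpha\ge\alpha_0$, the circle $|w|=\alpha$ contains a point outside $D$. Take a M\"obius map that sends this point to $\infty$ and the circle onto $\R\cup\{\infty\}$, and apply Lemma \ref{lower} to the image of $D$. By conformal invariance, $I_3\le\pi^2\omega(\alpha)$. Clearly $k_2\le2k_1$, and $2k_1\le k_3$ by \eqref{green}. Hence
\begin{equation}\label{chain}
I_2\le2I_1\le I_3\le\pi^2\omega(\alpha),
\end{equation}
which gives the three lower bounds.

Each component of $\psi(F_\alpha)$ is an open circular arc ending on $\partial D$, so Lemma \ref{upper} applies to $F_\alpha$. In terms of $g=\log(1/|z|)$ the three kernels are $\tanh(g/2)$, $(1-e^{-2g})/2$ and $g$. These are increasing concave functions of $g$, and so they are superharmonic in $z$. Finally,
\[\int_0^\infty k_1\,dt=\int_0^\infty k_2\,dt=1,\qquad\int_0^\infty k_3\,dt=2\sum_{n=0}^\infty\frac1{(2n+1)^2}=\frac{\pi^2}4.\]
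This gives the three upper bounds.

For $\psi(z)=(1+z)/(1-z)$, the set $F_1$ is a diameter and $\omega(1)=1$. All three upper bounds are then equalities.

To see that the lower bounds are sharp, take $f$ and $L$ from Theorem \ref{oyma}. Replacing $f(z)$ by $f(rz)$ with $r$ close to $1$, we may assume that $f(\D)$ is a bounded Jordan domain. Choose a M\"obius map $S$ that sends $L\cup\{\infty\}$ onto the unit circle and some point of $\partial f(\D)\setminus L$ to $\infty$. Then $\psi=S\circ f$ is conformal and unbounded, and it omits the point $S(\infty)$ of the unit circle, so $\alpha_0\le1$. Since $F_1=f^{-1}(L)$, at the level $\alpha=1$ we have
\[I_2>\pi^2-\varepsilon\ge(\pi^2-\varepsilon)\,\omega(1).\]
By \eqref{chain}, none of the three lower bounds can be improved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
If $\alpha_0>0$, then $D$ contains a compact path from $0$ to the circle $|w|=\alpha_0$. This path meets $\psi(F_\alpha)$ for each $\alpha<\alpha_0$. So $d(\alpha)$, and with it $\omega(\alpha)e^{d(\alpha)}$, is bounded for $\alpha<\alpha_0$.

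Only the levels $\alpha\ge\alpha_0$ therefore matter in (1). For these, \eqref{m1} shows that (1) is equivalent to (2). The equivalence of (1) and (3) follows from \eqref{m2} and
\[e^{-d(\alpha)}\le\max_{z\in F_\alpha}(1-|z|)\le2e^{-d(\alpha)}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
Apply Lemma \ref{near} to each term of $\omega(\alpha)\le\sum_j\omega_\D(0,F_\alpha^j)$.
\end{proof}

\begin{remark}\label{sharp}
Let $\psi_N(z)=z(1+z^N)^{-2/N}$. It maps $\D$ onto the plane with $N$ radial slits that start on $|w|=4^{-1/N}$. Its level sets are given by $|z^{N/2}+z^{-N/2}|=\alpha^{-N/2}$. Near each root of $z^N=-1$, the function $z^{N/2}+z^{-N/2}$ is conformal and real on $\partial\D$. So for large $\alpha$, $F_\alpha$ consists of $N$ arcs that are asymptotically semicircles of radius $\eta=\alpha^{-N/2}/N$, and we may take $\tau_j\to0$. We get $\omega(\alpha)\sim2N\eta/\pi$ and $e^{-d(\alpha)}\sim\eta/2$, that is,
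\begin{equation}\label{koebe}
\omega(\alpha)e^{d(\alpha)}\to\frac{4N}\pi.
\end{equation}
Thus the factor $4c_1/\pi$ is exact.

Next let $D=\{\RE w>1\}$ and $\alpha>1$. The arc $\psi(F_\alpha)$ lies to the left of its geodesic, at the constant distance $c=\frac12\log\frac{\alpha+1}{\alpha-1}$. Place $\psi(0)$ on the real axis, at distance $a$ to the right of the geodesic. Then $d(\alpha)=a+c$. Also $\omega(\alpha)$ is at least the harmonic measure of the segment between the endpoints, which is $\frac2\pi\arctan e^{-a}\ge\frac12e^{-a}$. Hence $\omega(\alpha)e^{d(\alpha)}\ge e^c/2$, and the order $e^{c_2}$ is exact.
\end{remark}

\section{Proofs of Theorems \ref{dil} and \ref{exc} and Corollary \ref{cor}}\label{s7}

For $\alpha>|\psi(0)|$ let $r_\alpha=\min\{|z|:z\in F_\alpha\}$. The function $\alpha\mapsto r_\alpha$ is the inverse of the maximum modulus of $\psi$. So $d(\alpha)$ increases continuously from $0$ to $\infty$ on $(|\psi(0)|,\infty)$.

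\begin{proof}[Proof of Theorem \ref{dil}]
Put $m=\log(1/r_\alpha)=\log\coth(d(\alpha)/2)$, so that $e^{-d(\alpha)}=\tanh(m/2)$. By Lemma \ref{jensen}, and because $\tanh$ is increasing and concave on $[0,\infty)$,
\[\omega(\sigma\alpha)\le\min\Big(1,\frac m{\log\sigma}\Big)\le\frac{\tanh(m/2)}{\tanh(\frac12\log\sigma)}=\frac{\sigma+1}{\sigma-1}\,e^{-d(\alpha)}.\]

For sharpness take $\psi_N$ from Remark \ref{sharp} and $\alpha=4^{-1/N}/\sigma$. Then $\omega(\sigma\alpha)=1$. As $N\to\infty$, $\psi_N(z)\to z$ locally uniformly. Hence $r_\alpha\to1/\sigma$ and $e^{-d(\alpha)}\to(\sigma-1)/(\sigma+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exc}]
The integral condition is necessary by Theorem \ref{ex2}. For sufficiency we argue as in Borel's growth lemma. Define $\beta_k>|\psi(0)|$ by $d(\beta_k)=k$, for $k\ge1$. If $\beta_k<\alpha\le\beta_{k+1}$, then Lemma \ref{jensen} and \eqref{green} give
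\[\omega(\alpha)e^{d(\alpha)}\log\frac\alpha{\beta_k}\le e^{k+1}\log\coth\frac k2\le e^2\log\coth\frac12<6.\]
If moreover $\alpha\in E_\varphi$, then $\omega(\alpha)e^{d(\alpha)}>\varphi(k)$, and so $\log(\alpha/\beta_k)<6/\varphi(k)$. Thus, for every $\varphi$,
\begin{equation}\label{block}
\int_{E_\varphi\cap(\beta_k,\beta_{k+1}]}\frac{d\alpha}\alpha\le\frac6{\varphi(k)}.
\end{equation}
Summing over $k$, we see that $E_\varphi\cap(\beta_1,\infty)$ has logarithmic measure at most $6\int_0^\infty dx/\varphi(x)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{BN} and Theorem \ref{dil},
\[d(\alpha/2)-\log3\le\log\frac1{\omega(\alpha)}\le d(\alpha)+\log\frac\pi2,\]
which proves (1). For (2), take $\varphi\equiv K$ in \eqref{block}. Then
\[\int_{E_\varphi\cap(1,\alpha]}\frac{dt}t\le\frac{6\,d(\alpha)}K+O(1).\]
Dividing by $\log\alpha$ and using \eqref{hardy}, we get the bound on the density. If $K>6{\tt h}(\psi)$, this density is less than $1$, so $\omega(\alpha)e^{d(\alpha)}\le K$ for arbitrarily large $\alpha$.
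\end{proof}

\begin{remark}
Since ${\tt h}(\psi_N)=N/2$, relation \eqref{koebe} shows that the linear dependence on ${\tt h}(\psi)$ in Corollary \ref{cor} is correct. We have not determined the best constant there; it lies between $8/\pi$ and $6$.
\end{remark}

\end{document}
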